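# A counting proof of the Baik–Kim–Wu bound on sphere complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baik, Kim and Wu proved that the monodromies $\varphi_\alpha$ in a $(d+1)$-dimensional rational slice of a proper subcone of the generalized fibered cone have asymptotic translation length $O(\|\alpha\|^{-1-1/d})$ on the sphere complex. We give a short proof by counting the exponents $k$ for which $\varphi_\alpha^k$ fails to move a sphere off itself.

## 1. Introduction

**Previous results.** Kin and Shin [KS] proved the bound with $d=1$ for certain sequences of fibrations of a hyperbolic 3-manifold. Baik, Shin and Wu [BSW] proved it for all $d$ for hyperbolic 3-manifolds. Baik, Kim and Wu [BKW] extended it to sphere complexes of arbitrary compact manifolds. The exponent is sharp for $d=1$ [GT] and $d=2$ [BKSW]. Strenner [St] found precise asymptotics for arc complexes over fully punctured fibered faces.

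The only proof of the general theorem that I know is the one in [BKW]. It has three stages.

1. It finds a large ball avoiding an infinite family of convex hulls. This uses an argument of [BSW] involving a bi-Lipschitz estimate, a covolume estimate, and separate treatments of degenerating and non-degenerating lattices.
2. It places a second sphere in that ball and controls its iterates.
3. It removes exceptional hyperplanes by restarting from other fibrations. This uses the identification of the cone with a slice of Fried's cone [F].

**What is new.** We replace the first two stages by one count. Among the first $\rho\|\alpha\|$ powers of $\varphi_\alpha$, only $O(\rho^{d+1})$ fail to move a given sphere off itself. When $\rho$ is a small multiple of $\|\alpha\|^{1/d}$, most of these powers therefore succeed. The third stage becomes an induction on the dimension of the slice, with no change of base fibration.

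Section 3 replaces the entire argument of [BKW], including the construction of the fibrations. It works directly from the definitions and uses neither Fried's theory nor the geometry of numbers.

The proof in [BKW] picks a sphere in a fundamental domain and takes for granted that it is essential in the fiber. Section 4 supplies this missing point by elementary arguments. The appendix supplies it when knotted null-homotopic spheres in higher codimension are also counted as essential, and is not needed otherwise.

**Credit.** The description of the fibers as quotients of one cover appears in [BSW, BKW], and the exceptional hyperplanes appear in [BKW]. Strenner [St] expresses disjointness of arcs through the values missed by $\alpha$ and relates this to Frobenius numbers. Our count is the familiar one behind elementary lower bounds for those numbers; see [AG] for sharper bounds. The averaging in Step 2 is Schwartzman's [Sc].

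## 2. Statement

We use the setting of [BKW]. Let $\varphi$ be a diffeomorphism of a compact connected smooth $m$-manifold $M$, possibly with boundary, and let $N$ be its mapping torus. Let $\tilde M\to M$ be a connected regular cover with free abelian deck group $H$, and let $\tilde\varphi$ be a lift of $\varphi$ commuting with $H$.

The group $\Gamma=H\oplus\mathbb Z$ acts on $\tilde M$ by $(h,t)x=h\tilde\varphi^t(x)$. Put $\tau(h,t)=t$. Then $N$ is the quotient of $\tilde M\times\mathbb R$ by the deck action
$$\gamma(x,s)=(\gamma x,\ s+\tau(\gamma)),$$
and the suspension flow lifts to translation in $s$. Thus $\operatorname{Hom}(\Gamma,\mathbb R)\subset H^1(N;\mathbb R)$, and its primitive integral classes are the surjections $\Gamma\to\mathbb Z$. Fix a norm $|\cdot|$ on $\Gamma\otimes\mathbb R$ and the dual norm $\|\cdot\|$.

For a compact set $K\subset\tilde M$, put
$$E(K)=\{\gamma\in\Gamma:\gamma K\cap K\ne\emptyset\}.$$
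Let $D$ be a compact fundamental domain for $H$. Form $\Omega$ by taking the convex hull of $E(D)$ within each level of $\tau$. Let $\hat\Omega$ be the set of limits of sequences $t_iw_i$ with $w_i\in\Omega$ and $t_i\to0$. The *generalized fibered cone* is
$$\mathcal C=\{\alpha\in\operatorname{Hom}(\Gamma,\mathbb R):\ \tau(w)\alpha(w)>0\text{ for all }w\in\hat\Omega\setminus\{0\}\}.$$
A subcone is *proper* if its closure lies in $\mathcal C\cup\{0\}$. Each primitive $\alpha\in\mathcal C$ is the class of a fibration transverse to the flow (Step 2 below). Write $M_\alpha$ for its fiber and $\varphi_\alpha$ for its monodromy.

Fix $n\ge1$. A *sphere* is a smoothly embedded $n$-sphere in the interior of a manifold. It is *essential* if it neither bounds a ball nor is isotopic to a boundary component. In codimension one the ball is embedded. In higher codimension we take "bounds a ball" to mean null-homotopic. The appendix shows that the theorem also holds if embedded balls are required there.

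The *sphere complex* $\mathcal S(X)$ has a vertex for each isotopy class of essential spheres in $X$. Classes with disjoint representatives span a simplex, and edges have length one. When $\mathcal S(X)$ is nonempty and connected, a diffeomorphism $f$ has asymptotic translation length
$$l(f)=\liminf_{j\to\infty}\frac{\operatorname{dist}(v,f^jv)}{j},$$
which is finite and independent of $v$.

**Theorem.** *Let $d\ge1$, and let $\mathcal R$ be the intersection of a proper subcone of $\mathcal C$ with a rational subspace $V$ of dimension at most $d+1$. There is $c>0$ such that, for all but finitely many primitive $\alpha\in\mathcal R$ with $\mathcal S(M_\alpha)\neq\emptyset$,*
$$\operatorname{dist}(v,\varphi_\alpha^kv)\le1\quad\text{for some vertex $v$ and some integer }k\ge c\|\alpha\|^{1+1/d}.\tag{$*$}$$
*Consequently there is $C$ such that*
$$l(\varphi_\alpha)\le C\|\alpha\|^{-1-1/d}$$
*for every primitive $\alpha\in\mathcal R$ for which $l(\varphi_\alpha)$ is defined.*

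The last assertion is the main theorem of [BKW]. It follows from $(*)$ because $\operatorname{dist}(v,\varphi_\alpha^{jk}v)\le j$ gives $l(\varphi_\alpha)\le1/k$, and the finitely many exceptions are absorbed into $C$. For disconnected complexes one may take the infimum over $v$ in the definition of $l$. The same deduction then applies whenever $l(\varphi_\alpha)$ is finite.

Replacing $V$ by $V\cap\operatorname{Hom}(\Gamma,\mathbb R)$, we assume $V\subset\operatorname{Hom}(\Gamma,\mathbb R)$.

## 3. The proof

### Step 1. The cone inequality

*For each compact $K\subset\tilde M$ there is $\varepsilon>0$ such that all but finitely many $\gamma\in E(K)$ satisfy*
$$\tau(\gamma)\alpha(\gamma)\ge\varepsilon\|\alpha\|\,|\gamma|^2\qquad\text{for all }\alpha\in\mathcal R.\tag{1}$$

Otherwise there are distinct $\gamma_i\in E(K)$ and unit vectors $\alpha_i\in\mathcal R$ with $\tau(\gamma_i)\alpha_i(\gamma_i)<|\gamma_i|^2/i$. Along a subsequence, $\gamma_i/|\gamma_i|\to w$ and $\alpha_i\to\alpha\in\mathcal C$, so $\tau(w)\alpha(w)\le0$. Finitely many $H$-translates of $D$ cover $K$, so $E(K)$ lies within bounded distance of $E(D)$. Hence $w\in\hat\Omega$, contradicting $\alpha\in\mathcal C$.

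Since $|\tau(\gamma)|\le\|\tau\|\,|\gamma|$, inequality (1) gives a constant $A=A(K)$ with
$$|\gamma|\le A\max\left\{1,\frac{|\alpha(\gamma)|}{\|\alpha\|}\right\}\qquad\text{for all }\gamma\in E(K),\ \alpha\in\mathcal R\setminus\{0\}.\tag{2}$$

### Step 2. The fibers

*For each primitive $\alpha\in\mathcal R$ there is a regular cover $p_\alpha:\tilde M\to M_\alpha$ with deck group $\ker\alpha$, and*
$$p_\alpha\circ\gamma=\varphi_\alpha^{\alpha(\gamma)}\circ p_\alpha\qquad(\gamma\in\Gamma).\tag{3}$$

A fibration in the class $\alpha$, positively transverse to the flow, lifts to a function $F:\tilde M\times\mathbb R\to\mathbb R$ with $F\circ\gamma=F+\alpha(\gamma)$ and $\partial_sF>0$. As $N$ is compact, $\partial_sF$ is bounded away from zero. So $(x,u)=(x,F(x,s))$ are global coordinates, in which the deck action is
$$\gamma(x,u)=(\gamma x,\ u+\alpha(\gamma)).$$
Thus the fiber is $\tilde M/\ker\alpha$, and the monodromy is induced by any $\gamma$ with $\alpha(\gamma)=1$. This gives (3).

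For completeness, we construct such an $F$. Integrating the lift of a closed 1-form in the class $\alpha$ gives a function $f$ with $f\circ\gamma=f+\alpha(\gamma)$. For $(x,s)\in D\times[0,1]$ and $T>0$, write $(x,s+T)=\gamma(y,s')$ with $(y,s')\in D\times[0,1]$. Then $\gamma\in E(D)$ and $\tau(\gamma)\ge T-1$. By (1),
$$f(x,s+T)-f(x,s)=\alpha(\gamma)+O(1)>0$$
for a sufficiently large $T$, independent of $(x,s)$. By equivariance the difference is positive everywhere. Hence $F(x,s)=\frac1T\int_s^{s+T}f(x,u)\,du$ has the required properties.

### Step 3. The count

*For each compact $K\subset\tilde M$ there is $c>0$ such that, for all but finitely many primitive $\alpha\in\mathcal R$, some integer $k\ge c\|\alpha\|^{1+1/d}$ satisfies*
$$\varphi_\alpha^k(p_\alpha K)\cap p_\alpha K=\emptyset.$$

By (3), these two sets meet exactly when $k=\alpha(\gamma)$ for some $\gamma\in E(K)$. Call such a $k$ *bad*. If $\rho\ge1$ and $0\le k\le\rho\|\alpha\|$, then (2) forces $|\gamma|\le A\rho$.

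Fix a basis $(\beta_i)$ of $V$ consisting of integral classes. For a given $\alpha\in V$, the value $\alpha(\gamma)$ is determined by the at most $d+1$ integers $\beta_i(\gamma)$. Each has absolute value at most $A\rho\|\beta_i\|$. Hence $[0,\rho\|\alpha\|]$ contains at most $A'\rho^{d+1}$ bad integers, with $A'$ independent of $\alpha$ and $\rho$.

Choose
$$\rho=\left(\frac{\|\alpha\|}{4A'}\right)^{1/d},\qquad T=\rho\|\alpha\|.$$
For all but finitely many $\alpha$ we have $\rho\ge1$ and $T>4$. Then $[0,T]$ contains at most $T/4$ bad integers, while $[T/2,T]$ contains more than $T/4$ integers. So some integer
$$k\ge T/2=\tfrac12(4A')^{-1/d}\|\alpha\|^{1+1/d}$$
is not bad.

### Step 4. Applying the count to a sphere

If $p_\alpha$ embeds an essential sphere of $\tilde M$, its image is essential in $M_\alpha$, because balls and isotopies lift. Call a primitive $\alpha\in\mathcal R$ *good* if such a sphere exists. We prove $(*)$ for all but finitely many good classes by induction on $\dim V$, keeping $d$ fixed.

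If there is no good class, as when $V=0$, there is nothing to prove. Otherwise fix a good class $\beta$ and an essential sphere $S\subset\tilde M$ that $p_\beta$ embeds.

The map $p_\alpha$ fails to embed $S$ exactly when $\alpha(\gamma)=0$ for some nonzero $\gamma\in E(S)$. By (2), every such $\gamma$ has $|\gamma|\le A$, so only finitely many occur. Each has $\beta(\gamma)\ne0$, since $p_\beta$ embeds $S$. These exceptional $\alpha$ therefore lie in finitely many proper rational subspaces of $V$, where the induction hypothesis applies.

For every other $\alpha$, the sphere $p_\alpha S$ represents a vertex, and Step 3 with $K=S$ gives $(*)$ with finitely many exceptions. Take the least of the finitely many constants $c$.

## 4. Existence of suitable spheres

It remains to treat any classes that have $\mathcal S(M_\alpha)\ne\emptyset$ but are not good. We may assume $n<m$, since otherwise there is at most one vertex. We may also assume $H\ne0$, since otherwise $\mathcal R$ has at most one primitive class. Thus $\tilde M$ is noncompact.

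**Spheres of dimension $n\ge2$.** Here every class with $\mathcal S(M_\alpha)\ne\emptyset$ is good. An essential sphere of $M_\alpha$ lifts to a sphere $S\subset\tilde M$, and we check that $S$ is essential. In codimension at least two this is immediate, since null-homotopies project.

In codimension one, suppose that $S$ cuts off a region $B$ that is a ball or a collar of a boundary sphere. For nonzero $g\in\ker\alpha$, the frontiers $S$ and $gS$ are connected and disjoint. So $B$ and $gB$ are disjoint, are nested, or cover $\tilde M$. They cannot cover $\tilde M$, as they are compact. They cannot be nested, since a deck transformation of infinite order cannot map a nonempty compact set into itself. Hence $p_\alpha$ embeds $B$, and $p_\alpha S$ is inessential, a contradiction.

**Circles.** If $m\ge3$, any two circles can be made disjoint, so $(*)$ holds with any $v$ and any large $k$. Let $m=2$.

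Suppose $\pi_1\tilde M$ is nonabelian. Fix a compact neighborhood $K$ of two noncommuting based loops in the interior of $\tilde M$. Then $p_\alpha K$ contains a compact connected subsurface $Y$ whose fundamental group has nonabelian image in $\pi_1M_\alpha$. If no component of $\partial Y$ is essential, each cuts off a disc or a boundary collar, which cannot contain $Y$. In that case every curve in $M_\alpha$ can be isotoped into $Y$. Either way $p_\alpha K$ contains an essential curve, and Step 3 applies.

Suppose $\pi_1\tilde M$ is abelian. Then $\pi_1M_\alpha$ is infinite and solvable, so $M_\alpha$ is an annulus, Möbius band, Klein bottle or torus. The first three have only finitely many isotopy classes of curves. On a torus, $\varphi_\alpha$ preserves the surjection $H_1(M_\alpha)\to\ker\alpha$, because $\Gamma$ is abelian. It therefore fixes a nonzero integral cohomology class, and hence the isotopy class of a curve. In every case some vertex is periodic, and any large multiple of its period gives $(*)$.

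This proves the theorem. ∎

## Appendix. Counting null-homotopic knots as essential

Suppose now that, in codimension at least two, a sphere is called essential whenever it bounds no *embedded* ball. The proof above still covers circles, codimension one, and every fiber containing a homotopically nontrivial sphere. We prove the theorem under this convention for all fibers, so let $2\le n\le m-2$.

If $n=m-2$, put an iterated spun trefoil in a small ball of $M_\alpha$. Its complement has fundamental group $\pi_1M_\alpha*\pi$, where the trefoil group $\pi$ has rank two. By Grushko's theorem this is not isomorphic to $\pi_1M_\alpha*\mathbb Z$, so the knot is essential. It can be isotoped off any sphere, which gives $(*)$.

Now let $n\le m-3$. A *link* is a finite disjoint union of spheres. It is *trivial* if its components bound disjoint embedded balls. Let $X$ be a compact connected $m$-manifold. We use two published results.

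- **[H]** Concordant smooth embeddings $S^n\to X$ are isotopic.
- **[GK, Theorem A]** For disjoint spheres $Q_1,\dots,Q_j\subset X$, the cube of spaces $\mathcal E_I=\operatorname{Emb}(S^n,X\setminus\bigcup_{i\in I}Q_i)$, for $I\subset\{1,\dots,j\}$, is $(1-n+j(m-n-2))$-cartesian. In particular, its total homotopy fiber is connected when $j\ge n$.

**Lemma A.** *A link in $X$ is trivial if all its sublinks with at most $n$ components are trivial.*

*Proof.* A minimal nontrivial sublink would have the form $P\cup Q_1\cup\dots\cup Q_j$ with $j\ge n$. Create boundary by deleting a small open ball that misses chosen trivializing balls for all its proper sublinks. After an isotopy, the $Q_i$ bound balls inside disjoint half-balls $U_i$ at $\partial X$.

Removing $U_i$ does not change an embedding space up to homotopy equivalence, so the maps of the cube have compatible homotopy sections. As base point take a small standard sphere outside the $U_i$, parametrized so as to be isotopic to $P$ in $X$. For each proper subset $I$, the sphere $P$ can be shrunk within $\mathcal E_I$ to a sphere outside the $U_i$. It therefore lies in the base component of $\mathcal E_I$.

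Apply the homotopy exact sequences one direction at a time. The sections show inductively that the map from $\pi_0$ of the total fiber to $\pi_0\mathcal E_{\{1,\dots,j\}}$ has trivial kernel, and that its image contains every class that becomes trivial in all the other $\mathcal E_I$. By [GK], $P$ is thus isotopic to the small sphere in the complement of the $Q_i$. The sublink is trivial, a contradiction. ∎

In the next two lemmas, $q:W\to X$ is a connected regular cover with nonzero free abelian deck group $G$.

**Lemma B.** *If every link in $W$ is trivial, then every sphere $S\subset X$ bounds an embedded ball.*

*Proof.* The lifts of $S$ to the finite cover $W/aG$ form a link indexed by $G/aG$. We claim that, for large $a$, its sublinks with at most $n$ components are trivial.

Otherwise take counterexamples with $a\to\infty$. Along a subsequence, each difference of two indices either is represented by a fixed element of $G$ or has word length tending to infinity. The sublinks then split into mutually distant clusters, each a translate of the image of a fixed link in $W$. Trivializing balls for these fixed links project to disjoint embedded balls for large $a$, a contradiction.

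By Lemma A, the whole preimage of $S$ in $W/aG$ is trivial. Hence a lift of $S$ to $W$ bounds a ball $B$ missing all the other lifts. The set of multiple points of $q|_B$ is compact and misses $\partial B$.

Choose an injective homomorphism $\lambda:G\to\mathbb R$ and a smooth function $h:W\to\mathbb R$, positive on $B$, with $h\circ g=h+\lambda(g)$. Then $(q,h)$ embeds $B$ in $X\times(0,\infty)$. On a collar of $\partial B$ free of multiple points, modify $h|_B$ so that it decreases transversely to zero at the boundary.

Now $S$ bounds a properly embedded disc in $X\times[0,\infty)$, so it is concordant to a small standard sphere. By [H], it bounds an embedded ball in $X$. ∎

**Lemma C.** *If $q$ embeds a nontrivial link $L$, there are a finite union of arcs $J\subset X$ and an essential sphere that can be isotoped into any neighborhood of $q(L)\cup J$.*

*Proof.* If a component of $L$ is essential, use its image. Otherwise each component $L_i$ bounds a ball $B_i$. Fix $0\ne g\in G$ and put $g_i=2^iag$. For a large integer $a$, the balls $(g_j-g_i)B_j$ with $i\ne j$ are disjoint from each other and from $L$.

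Join the spheres $g_iL_i$ in a chain by thin tubes along generic arcs, obtaining a sphere $\Sigma$. Since $n+2<m$, the arcs project to disjoint embedded arcs whose interiors miss every $q(B_i)$. In particular, $q$ embeds $\Sigma$.

The link $\bigcup_i(-g_i)\Sigma$ is obtained from $L$ by tubing on the boundaries of the disjoint balls above. It is therefore isotopic to $L$. If $q(\Sigma)$ bounded an embedded ball, the lifts of that ball would trivialize this link. So $q(\Sigma)$ is essential. ∎

To finish, induct on $\dim V$ as in Step 4. If $\dim V\le1$, there is at most one primitive class in $\mathcal R$. Otherwise let $\Gamma_0\le\Gamma$ be the common kernel of $V$, and put $W=\tilde M/\Gamma_0$. This covers each $M_\alpha$ with deck group $\mathbb Z^{\dim V-1}$.

If any fiber has an essential sphere, Lemma B gives a nontrivial link $L\subset W$. Lift each component once to obtain $K\subset\tilde M$. Then $E(K)\cap\Gamma_0=\{0\}$. By (2), the link $L$ embeds in $M_\alpha$ for all $\alpha$ outside finitely many proper rational subspaces of $V$. Induction handles those subspaces.

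For the remaining $\alpha$, with finitely many exceptions, Step 3 gives $k\ge c\|\alpha\|^{1+1/d}$ such that $\varphi_\alpha^k$ moves $p_\alpha K$ off itself. Take $J$ from Lemma C. By general position, a small isotopy makes $\varphi_\alpha^k(p_\alpha K\cup J)$ disjoint from $p_\alpha K\cup J$. The sphere of Lemma C therefore satisfies $(*)$. ∎
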